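\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pO}{P_0}
\newcommand{\pI}{P_1}
\newcommand{\sinit}{s_{\mathsf{init}}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\MPsup}{\overline{\mathsf{MP}}}
\newcommand{\AEsup}{\overline{\mathsf{AE}}}
\newcommand{\AEL}{\mathsf{AEL}}
\newcommand{\AELU}{\mathsf{AELU}}
\newcommand{\cc}[1]{\textsf{#1}}

\begin{document}

\title{Bounding Average-energy Games by Pumping the Opponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  In a lower-bounded average-energy game, a player has to keep the
  energy level non-negative and its long-run average at most a given
  threshold. Bouyer, Hofman, Markey, Randour and Zimmermann proved that
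  these games can be solved in doubly-exponential time and won with
  doubly-exponential memory.

  We give a short proof of their theorem. If the opponent wins when the
  energy is capped at a doubly-exponential level, then a pigeonhole
  argument extends his strategy periodically to all levels, and a cycle
  decomposition shows that the extension wins without the cap. The proof
  uses nothing beyond the classical theory of finite mean-payoff games.

  The same argument gives an exponential-space algorithm. With the known
  lower bound, this makes the problem \cc{EXPSPACE}-complete and closes
  the complexity gap left by those authors.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A controller that manages a resource in a hostile environment can be
modelled as a player in a game on a weighted graph. The controller~$\pO$
and the environment~$\pI$ move a token along the edges forever, and the
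sum of the weights seen so far, called the \emph{energy level}, is the
amount of resource in stock. The stock should never become negative. When
storage is costly, as for the oil accumulator studied in~\cite{CJLRR09},
it should also be small on average. \emph{Lower-bounded average-energy
games}~\cite{BMRLL18} combine these two requirements.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=latex,
  pzero/.style={draw,circle,minimum size=7mm,inner sep=0pt},
  pone/.style={draw,rectangle,minimum size=7mm,inner sep=0pt}]
\node[pzero] (a) at (0,0) {$s_0$};
\node[pone]  (b) at (2,0) {$s_1$};
\node[pzero] (c) at (4,.6) {$s_2$};
\node[pzero] (d) at (4,-.6) {$s_3$};
\node[pzero] (e) at (6,0) {$s_4$};
\path[->] (-1,0) edge (a)
 (a) edge[loop above] node {$\scriptstyle 1$} (a)
 (a) edge node[above] {$\scriptstyle 1$} (b)
 (b) edge node[above] {$\scriptstyle 0$} (c)
 (b) edge node[below] {$\scriptstyle 0$} (d)
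 (c) edge[loop above] node {$\scriptstyle -2$} (c)
 (d) edge[loop below] node {$\scriptstyle -3$} (d)
 (c) edge node[above] {$\scriptstyle 0$} (e)
 (d) edge node[below] {$\scriptstyle 0$} (e)
 (e) edge[loop right] node {$\scriptstyle 0$} (e);
\end{tikzpicture}
\caption{A game in which average zero requires energy level six. Circles
belong to~$\pO$ and the square to~$\pI$.}
\label{fig-example}
\end{figure}

A small average may require a large stock for a while. To achieve average
zero in Fig.~\ref{fig-example}, player~$\pO$ must arrive in~$s_4$ with
level exactly zero. Since $\pI$ decides whether the level is brought down
in steps of two or of three, $\pO$ has to enter~$s_1$ with a positive
multiple of six. With one such loop for each of the first $k$ primes, he
has to climb to their product. The central question is how high he may
ever need to go.

Bouyer, Markey, Randour, Larsen and Laursen~\cite{BMRLL18} solved the
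games in which an upper bound on the energy is part of the input, by
recording the level in the states of a finite mean-payoff game. Without
an upper bound, they settled the one-player case and left the two-player
case open. Larsen, Laursen and Zimmermann~\cite{LLZ16} then showed how to
decide whether \emph{some} threshold on the average can be met.

The problem with a given threshold was solved by Bouyer, Hofman, Markey,
Randour and Zimmermann~\cite{BHMRZ17}, who showed that a
doubly-exponential upper bound can be imposed without changing the
winner. Theirs is the only earlier proof we know of, and it transforms a
winning strategy of~$\pO$. Density estimates show that every winning play
contains a short cycle of low average. The strategy is folded along these
cycles into a finite tree. The parts of the tree between the cycles are
then replaced by reachability strategies, whose height is bounded through
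the theory of pushdown games~\cite{Wal01,FZ12}. The same paper proves
\cc{EXPSPACE}-hardness, building on Hunter~\cite{Hun15}, and leaves the
exact complexity open.

\paragraph{Our Contribution.}
We reprove the main theorem of~\cite{BHMRZ17} by transforming a strategy
of~$\pI$ instead. His task is much easier to describe. Player~$\pO$ must
come back down from high levels, and any change to his strategy has to
preserve that progress. Player~$\pI$ is content to stay high forever.
More precisely, a simple cycle of configurations that climbs above a
certain level~$H$ has too large an average, whatever else it does. So
above~$H$, all that $\pI$ must do is remain in a suitable set of
configurations. This is a local condition, and it survives pumping.

The proof consists of three short lemmas. A win for~$\pI$ in the capped
game gives such a set up to the cap (Lemma~\ref{lem-truncated}); the set
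extends periodically to all levels (Lemma~\ref{lem-pump}); and the
extension defeats~$\pO$ in the original game (Lemma~\ref{lem-cycles}). We
need no density estimates, strategy trees or pushdown games, and no lemma
from~\cite{BHMRZ17}.

The argument also gives sharper results. For threshold~$t$, state
set~$S$ and largest absolute weight~$W$, the energy can be capped at
\[
  |S|\,(\lfloor t\rfloor+1)^2+\lfloor t\rfloor+1+4^{|S|W}.
\]
This is polynomial in~$t$ and independent of its denominator, whereas the
bound of~\cite{BHMRZ17} is exponential in both. Moreover, the set used
by~$\pI$ can be guessed level by level, which places the problem in
\cc{EXPSPACE} (Section~\ref{sec-space}). We are not aware of an earlier
proof of this upper bound.

Several ingredients are borrowed. The capped game comes
from~\cite{BMRLL18}. The plan of computing a sufficient cap, and the use
of the fact that few configurations lie below the threshold, come
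from~\cite{BHMRZ17}. Removing simple cycles from a play is standard for
mean-payoff games~\cite{EM79,ZP96}. Periodicity is a familiar tool for
one-counter games (see, e.g.,~\cite{Fri10}). In particular, Jan\v{c}ar,
Osi\v{c}ka and Sawa~\cite{JOS23} solve existential countdown games in
exponential space by sliding a window over the counter values and
applying the pigeonhole principle to it, and we use windows in the same
way. What we add is the observation that the opponent's strategies in
average-energy games can be treated like this.

\section{Preliminaries}
\label{sec-defs}

\paragraph{Graph games.}
Intervals $[a,b]$ are sets of integers. A \emph{game} $G=(S_0,S_1,E)$ has
a finite set of states $S=S_0\uplus S_1$ and a set of weighted edges
$E\subseteq S\times[-W,W]\times S$, where $W$ is the largest absolute
weight. Every state has an outgoing edge, and player~$P_i$ chooses the
edge in the states of~$S_i$. A \emph{play} is an infinite path
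$\pi=(s_0,w_1,s_1)(s_1,w_2,s_2)\cdots$ that starts in a given initial
state $s_0=\sinit$.

\paragraph{Payoffs.}
The \emph{energy level} of~$\pi$ after $n$ steps is
$\EL_n(\pi)=w_1+\dots+w_n$. Its \emph{mean-payoff} and its
\emph{average-energy} are
\[
  \MPsup(\pi)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n w_i
  \qquad\text{and}\qquad
  \AEsup(\pi)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n \EL_i(\pi).
\]

\paragraph{Strategies.}
A \emph{strategy} of~$P_i$ selects an outgoing edge after each play
prefix that ends in~$S_i$. Its \emph{outcomes} are the plays that follow
these choices. It has \emph{memory}~$k$ if its choices depend only on the
current state of the game and on the state of a $k$-state deterministic
automaton that reads the edges played. It is \emph{memoryless} if $k=1$.

\paragraph{Objectives.}
The objective $\AEL(t)$ consists of the plays~$\pi$ with
$\AEsup(\pi)\le t$ and $\EL_n(\pi)\ge0$ for all~$n$. The objective
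$\AELU(t,U)$ also requires $\EL_n(\pi)\le U$ for all~$n$. Player~$\pO$
\emph{wins} an objective if he has a strategy all of whose outcomes
belong to it.

\paragraph{Decision problem.}
The \emph{AEL threshold problem} asks, given $G$, $\sinit$ and a rational
$t\ge0$, whether $\pO$ wins $\AEL(t)$. The weights, and the numerator and
denominator of~$t$, are written in binary. Table~\ref{tab-results}
compares our bounds with the previous ones.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
 & Bouyer et al.~\cite{BHMRZ17} & this paper\\
\midrule
complexity, binary input & in \cc{2-EXPTIME}, \cc{EXPSPACE}-hard
  & \cc{EXPSPACE}-complete\\
complexity, unary input & in \cc{EXPTIME} & in \cc{PSPACE}\\
sufficient memory, binary input & doubly exponential & doubly exponential\\
sufficient memory, unary input & exponential & exponential\\
\bottomrule
\end{tabular}
\vspace{1mm}
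\caption{Bounds for the AEL threshold problem.}
\label{tab-results}
\end{table}

The proof of the main theorem relies on one classical result about finite
games.

\begin{theorem}[Ehrenfeucht and Mycielski~\cite{EM79}; Zwick and
Paterson~\cite{ZP96}]
\label{thm-mp}
  For every game and initial state there are a rational number~$\nu$,
  called the \emph{value}, and memoryless strategies $\sigma$ of~$\pO$
  and $\tau$ of~$\pI$, such that all outcomes of~$\sigma$ have
  mean-payoff at most~$\nu$ and all outcomes of~$\tau$ have mean-payoff
  at least~$\nu$. The value can be computed in time polynomial in the
  number of states, the number of edges and the largest absolute weight.
\end{theorem}

\section{From a Finite Mean-payoff Game to Traps}
\label{sec-traps}

Fix $G$, $\sinit$ and~$t$, and put
\[
  m=\lfloor t\rfloor+1,\qquad K=|S|\,m^2,\qquad H=K+m,\qquad
  U=H+4^{|S|W}.
\]
A \emph{configuration} is a pair $(s,c)\in S\times\bbZ$, and $c$ is its
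\emph{level}. Each edge $(s,w,s')$ gives a \emph{move}
$(s,c)\to(s',c+w)$ for every~$c$. Plays of~$G$ thus correspond to
infinite sequences of moves from $(\sinit,0)$, the levels being the
energy levels of the play. A \emph{cycle} is a sequence of moves
$\gamma_0\to\gamma_1\to\dots\to\gamma_n=\gamma_0$ with $n\ge1$. Its
\emph{average} is the mean of the levels of $\gamma_1,\dots,\gamma_n$,
and it is \emph{simple} if these $n$ configurations are distinct.

A \emph{policy}~$\tau$ assigns an edge leaving~$s$ to each
$(s,c)\in S_1\times\bbZ$. Since a play prefix determines its last
configuration, a policy is a strategy of~$\pI$ in~$G$. The move from
$(s,c)$ along an edge~$e$ is a \emph{$\tau$-move} if $s\in S_0$ or
$e=\tau(s,c)$.

\begin{definition}
  Let $k\in\{U,\infty\}$. A \emph{$k$-trap} is a pair $(X,\tau)$, where
  $X$ is a set of configurations containing $(\sinit,0)$ and $\tau$ is a
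  policy, such that
  \begin{description}
  \item[(T1)] every $\tau$-move that starts in~$X$ at a level~$c$ with
    $0\le c\le k$ ends in~$X$;
  \item[(T2)] every cycle of $\tau$-moves inside $X\cap(S\times[0,H])$
    has average greater than~$t$.
  \end{description}
\end{definition}

Note that (T2) says nothing about the levels above~$H$, and that $X$ may
contain configurations of negative level, where $\pO$ has already lost.

The \emph{capped game}~$G_U$ has state set $S\times[-W,U+W]$, where
$(s,c)$ belongs to the owner of~$s$. The edges leaving a configuration
with level in $[0,U]$ are its moves, each weighted by the level of its
target. Every other configuration is a \emph{sink}, whose only edge is a
loop of weight~$m$. Let $\nu$ be the value of~$G_U$ from $(\sinit,0)$.

\begin{lemma}
\label{lem-truncated}
  If $\nu\le t$, then $\pO$ wins $\AELU(t,U)$ in~$G$ with memory $U+1$.
  If $\nu>t$, then there is a $U$-trap.
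\end{lemma}

\begin{proof}
  Take $\sigma$ and~$\tau$ from Theorem~\ref{thm-mp} applied to~$G_U$.

  Suppose $\nu\le t$. As $m>t$, no outcome of~$\sigma$ reaches a sink.
  So $\pO$ can follow~$\sigma$ in~$G$ by remembering the current level,
  which stays in $[0,U]$. The average-energy of each resulting play is
  the mean-payoff of an outcome of~$\sigma$, hence at most~$t$.

  Suppose $\nu>t$. Let $X$ be the set of configurations visited by the
  outcomes of~$\tau$ in~$G_U$, and turn $\tau$ into a policy by choosing
  arbitrary edges at the levels outside $[0,U]$. Then (T1) holds by the
  definition of~$X$. Any cycle as in~(T2) can be reached and then
  repeated forever in an outcome of~$\tau$, so its average is at least
  $\nu>t$. \qed
\end{proof}

\section{A Doubly-exponential Time Algorithm}
\label{sec-algo}

It remains to show that a $U$-trap prevents $\pO$ from winning even when
he may exceed~$U$.

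\subsection{Pumping Traps}

For a set~$X$ of configurations, write $X_c=\{s\mid(s,c)\in X\}$.

\begin{lemma}
\label{lem-pump}
  If there is a $U$-trap, then there is an $\infty$-trap.
\end{lemma}

\begin{proof}
  Let $(X,\tau)$ be a $U$-trap. The \emph{window} of a level~$c$ is the
  tuple $(X_{c-W+1},\dots,X_{c+W})$ of $2W$ subsets of~$S$. There are at
  most $4^{|S|W}=U-H$ different windows, so two levels $a<b$ in $[H,U]$
  have the same window. Put $p=b-a$, and define a set~$Y$ and a
  policy~$\tau'$ by
  \[
    Y_c=\begin{cases}X_c&\text{if }c\le b+W,\\
                     Y_{c-p}&\text{if }c>b+W,\end{cases}
    \qquad\qquad
    \tau'(s,c)=\begin{cases}\tau(s,c)&\text{if }c\le b,\\
                     \tau'(s,c-p)&\text{if }c>b.\end{cases}
  \]
  Because the windows of $a$ and~$b$ agree, we have
  \begin{equation}
  \label{eq-period}
    Y_c=Y_{c-p}\qquad\text{for all }c>b-W.
  \end{equation}
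  Nothing has changed at the levels up to~$H$, so $(\sinit,0)\in Y$ and
  $(Y,\tau')$ satisfies~(T2).

  We prove (T1) by induction on $c\ge0$. Let $(s,c)\to(s',c+w)$ be a
  $\tau'$-move with $s\in Y_c$. If $c\le b$, it is a $\tau$-move that
  starts in~$X$, so $s'\in X_{c+w}=Y_{c+w}$. If $c>b$, then
  $s\in Y_{c-p}$ by~\eqref{eq-period}, and $(s,c-p)\to(s',c-p+w)$ is a
  $\tau'$-move with $0\le c-p<c$. By induction $s'\in Y_{c-p+w}$. This
  set is $Y_{c+w}$ by~\eqref{eq-period}, since $c+w>b-W$. \qed
\end{proof}

\subsection{Analyzing Plays in a Trap}

Pumping may create new cycles above level~$H$. The next proof shows that
they cannot help~$\pO$.

\begin{lemma}
\label{lem-cycles}
  If there is an $\infty$-trap, then $\pO$ does not win $\AEL(t)$.
\end{lemma}

\begin{proof}
  Let $(X,\tau)$ be an $\infty$-trap. There are finitely many simple
  cycles of $\tau$-moves inside $X\cap(S\times[0,H])$. By~(T2), we can
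  choose $t'$ with $t<t'\le m$ such that all of them have average at
  least~$t'$.

  Call $c-t'$ the \emph{excess} of a configuration $(s,c)$. In
  $S\times\bbN$, only the $|S|m$ configurations of level less than~$m$
  can have negative excess, and each has excess at least~$-m$. Therefore
  \begin{equation}
  \label{eq-excess}
    \text{any distinct configurations of $S\times\bbN$ have total excess
    at least $-K$.}
  \end{equation}
  It follows that the configurations of any simple cycle of $\tau$-moves
  inside $X\cap(S\times\bbN)$ have non-negative total excess. If the
  cycle stays at levels at most~$H$, this is the choice of~$t'$.
  Otherwise one of its configurations has excess greater than $H-m=K$,
  and the others contribute at least~$-K$ by~\eqref{eq-excess}.

  Now let $\pi$ be an outcome of~$\tau$ whose levels $c_1,c_2,\dots$ are
  all non-negative. By~(T1), its configurations
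  $\gamma_1,\gamma_2,\dots$ all lie in~$X$. Fix~$n$ and consider the path
  $\gamma_1\to\dots\to\gamma_n$. As long as the path repeats a
  configuration, take two equal configurations at minimal distance, and
  delete everything after the first up to and including the second. Each
  such step removes a simple cycle, so it does not increase the total
  excess, and it leaves a path of $\tau$-moves. The final path has no
  repetition, so \eqref{eq-excess} gives
  \[
    \sum_{i=1}^n(c_i-t')\ge-K.
  \]
  As this holds for all~$n$, we get $\AEsup(\pi)\ge t'>t$. Thus no
  outcome of~$\tau$ belongs to $\AEL(t)$, and $\tau$ defeats every
  strategy of~$\pO$. \qed
\end{proof}

\subsection{Conclusion}

\begin{proposition}
\label{prop-equiv}
  The following are equivalent:
  \begin{enumerate}
  \item $\pO$ wins $\AEL(t)$;
  \item there is no $U$-trap;
  \item $\nu\le t$;
  \item $\pO$ wins $\AELU(t,U)$ with memory $U+1$.
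  \end{enumerate}
\end{proposition}

\begin{proof}
  Lemmas~\ref{lem-pump} and~\ref{lem-cycles} give $1\Rightarrow2$, and
  Lemma~\ref{lem-truncated} gives $2\Rightarrow3\Rightarrow4$. Finally,
  $4\Rightarrow1$ because $\AELU(t,U)\subseteq\AEL(t)$. \qed
\end{proof}

We obtain the main theorem of~\cite{BHMRZ17}, together with its corollary
for small numbers.

\begin{theorem}
\label{thm-main}
  The AEL threshold problem is in \cc{2-EXPTIME}, and whenever $\pO$
  wins, he wins with doubly-exponential memory. If $W$ and~$t$ are given
  in unary, or are polynomially bounded in the size of the graph, then
  exponential time and exponential memory suffice.
\end{theorem}

\begin{proof}
  The game $G_U$ has $|S|(U+2W+1)$ states, at most $|E|(U+2W+1)$ edges,
  and weights of absolute value at most $U+W$. By Theorem~\ref{thm-mp},
  we can compute~$\nu$ and compare it with~$t$ in time polynomial in~$U$
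  and the input length. By Proposition~\ref{prop-equiv}, this decides the
  problem, and memory $U+1$ suffices. The number $U=|S|m^2+m+4^{|S|W}$ is
  at most doubly exponential in the input length, and at most exponential
  when $W$ and~$t$ are polynomially bounded. \qed
\end{proof}

\section{EXPSPACE-completeness}
\label{sec-space}

A $U$-trap may be doubly-exponentially large, but it can be checked
without ever being stored in full.

\begin{theorem}
\label{thm-space}
  The AEL threshold problem is \cc{EXPSPACE}-complete. It is in
  \cc{PSPACE} if $W$ and~$t$ are given in unary, or are polynomially
  bounded in the size of the graph.
\end{theorem}

\begin{proof}
  Hardness is proved in~\cite[Section~6 of the full version]{BHMRZ17}.
  For the upper bounds, Proposition~\ref{prop-equiv} reduces the task to
  deciding whether a $U$-trap $(X,\tau)$ exists. The definition involves
  only the sets $X_{-W},\dots,X_{U+W}$ and the choices of~$\tau$ at the
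  levels in $[0,U]$. We guess these in two phases.

  First, guess $X_{-W},\dots,X_{H+W}$ and the choices of~$\tau$ at the
  levels in $[0,H]$. Check that $\sinit\in X_0$, that (T1) holds at these
  levels, and that (T2) holds. The average of a cycle is a weighted mean
  of the averages of the simple cycles into which it decomposes. So
  for~(T2) it is enough to enumerate the simple cycles, which have length
  at most $|S|(H+1)$.

  Second, for $c=H+1,\dots,U$ in turn, guess $X_{c+W}$ and the choices
  of~$\tau$ at level~$c$, and check (T1) at level~$c$. This check reads
  only $X_{c-W},\dots,X_{c+W}$, so all lower sets and earlier choices can
  be erased. The counter~$c$ takes $O(|S|W+\log H)$ bits.

  Some run passes all checks exactly when a $U$-trap exists. The space
  used is polynomial in $W$, $m$ and the input length. By Savitch's
  theorem~\cite{Sav70}, a deterministic algorithm decides the same
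  question in the square of this space, and we negate its answer. \qed
\end{proof}

\section{Conclusion}
\label{sec-conc}

The energy bound for lower-bounded average-energy games follows from two
facts about the opponent: a simple cycle that climbs high is always in
his favour, and a trap that is tall enough can be continued periodically.
These give the time and memory bounds of~\cite{BHMRZ17}, and they show
that the \cc{EXPSPACE} lower bound of that paper is tight.

Both facts depend on having a single counter. The first uses that only
few configurations lie below the threshold, and the second that a level
is described by a subset of~$S$. With a stack over several symbols, the
number of configurations of a given height grows exponentially. Our
argument therefore does not directly apply to the pushdown games with
unbounded weights that are proposed for study in~\cite{BHMRZ17}.

\end{document}
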